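# A short proof of the unprovability theorem for clause set cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hetzl and Vierling proved that the parameter-free existential induction rule, however deeply nested, does not prove certain weak cancellation laws of addition. It follows that clause set cycles do not prove them either. We give a proof of about a page that uses no normal forms or other analysis of formulas. It rests on one explicit self-embedding, built from a linear reflection. The proof applies to the parameter-free existential induction *scheme*, and so also confirms a conjecture of Hetzl and Vierling.

## 1. The theorem and its background

Let $L=\{0,s,p,+\}$. The theory $B$ consists of the universal closures of

$$s(0)\neq 0,\qquad p(0)=0,\qquad p(s(x))=x,\qquad x+0=x,\qquad x+s(y)=s(x+y).$$

Let $T$ be $B$ together with commutativity and associativity of $+$. In [2] this theory is called $B+\mathrm{B2}+\mathrm{B3}$.

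Write $\bar n=s^n(0)$, $0\cdot x=0$ and $(n+1)\cdot x=x+n\cdot x$. For $k,n,m\in\mathbb N$ with $0<n<m$, let $E_{k,n,m}(x)$ be the formula

$$n\cdot x+\overline{(m-n)k}=m\cdot x\ \to\ x=\bar k .$$

The simplest case says that $x+x=x$ implies $x=0$.

An *existential* formula has the form $\exists\vec y\,\theta$ with $\theta$ quantifier-free. The scheme $\exists_1\text{-IND}^-$ consists of the sentences

$$\varphi(0)\wedge\forall x\,\bigl(\varphi(x)\to\varphi(s(x))\bigr)\ \to\ \forall x\,\varphi(x),$$

where $\varphi$ is an existential $L$-formula with no free variable other than $x$. The rule $\exists_1\text{-IND}^{R-}$ infers $\forall x\,\varphi(x)$ once the two hypotheses have been proved. The theory $T+\exists_1\text{-IND}^{R-}$ is the closure of $T$ under first-order logic and arbitrarily nested applications of this rule.

Let $\eta$ be a new constant. A *clause set cycle* [1, 2] is a finite set $\mathcal C(\eta)$ of $L\cup\{\eta\}$-clauses such that

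$$\mathcal C(0)\models\bot\qquad\text{and}\qquad\mathcal C(s(\eta))\models\mathcal C(\eta).$$

It *refutes* a clause set $\mathcal D(\eta)$ if $\mathcal D(\eta)\models\mathcal C(\eta)$. Let $\mathcal E_{k,n,m}(\eta)$ be the clause form of $T+\neg E_{k,n,m}(\eta)$.

The main unprovability result of [2] is the following.

**Theorem A** (Hetzl and Vierling [2, §3.3.2]). *Let $k,n,m\in\mathbb N$ with $0<n<m$.*

1. *$T+\exists_1\text{-IND}^{R-}\nvdash E_{k,n,m}$.*
2. *No clause set cycle refutes $\mathcal E_{k,n,m}(\eta)$.*

Since $B$ with open induction proves $E_{k,n,m}$, this settled Conjecture 4.7 of [1].

### The previous proof

The proof in [2, §4] passes through twenty intermediate results, in three stages.

1. Existential formulas are brought into a normal form that, after a shift $x\mapsto s^N(x)$, contains neither $p$ nor $0$. This uses a classification of literals and three elimination procedures, with termination proved by lexicographic induction on $\mathbb N^4$.
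2. The normal forms are studied as systems of linear equations and disequations over $\mathbb Z$.
3. Their solutions are transferred to a nonstandard model. The rule is verified there using soundness, $\exists_1$-completeness and an induction on the nesting depth.

The nonstandard models used there do not satisfy the scheme $\exists_1\text{-IND}^-$ [2, §4.3]. Hetzl and Vierling conjectured that part 1 nevertheless holds for the scheme [2, §3.3.2].

I know of no simpler proof of Theorem A and no earlier proof of this conjecture. The wider programme is continued in Vierling's dissertation [3], whose full text I have not consulted, and by Hetzl and Weiser [4]. Buono [5] gives a short syntactic argument aimed at the conjecture of [1]. It concerns commutativity and a superposition-based definition of cycles, and treats neither the induction rule nor the formulas $E_{k,n,m}$.

### What is new

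We prove the conjectured stronger statement directly.

**Theorem B.** *There is a model of $T+\exists_1\text{-IND}^-$ in which $\forall x\,E_{k,n,m}(x)$ fails for all $k$ and all $0<n<m$.*

The new ingredient is the self-embedding in the lemma below, which replaces the normal forms and the linear systems. Because we verify the scheme, the soundness, completeness and nesting arguments are also unnecessary.

We use no result of [2], only three textbook facts:

- the compactness theorem;
- a linear functional can be prescribed freely on linearly independent vectors;
- embeddings preserve existential formulas.

Levels $0$ and $1$ of our model form the model $M_1$ of [2]. The counterexample $(1,k)$ and the translation of cycles into formulas also come from [2]. Returning from an elementary extension to $\mathbb Z$ is the familiar underspill argument.

Section 2 contains the whole proof of both theorems. Section 3 contains two optional complements.

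## 2. The proof

### The model

Let $Z$ be the ordered group $(\mathbb Z,0,1,+,<)$ or an elementary extension of it. Put

$$M(Z)=\{(\ell,z)\in Z^2:\ \ell>0,\ \text{ or }\ \ell=0\text{ and }z\ge 0\},$$

$$(\ell,z)+(\ell',z')=(\max(\ell,\ell'),\,z+z').$$

We call $\ell$ the *level* of $(\ell,z)$. The elements $\bar n=(0,n)$ with $n\in\mathbb N$ are called *standard*.

Interpret $0$ as $\bar 0$ and put $s(a)=a+\bar1$. Then $s$ is a bijection from $M(Z)$ onto $M(Z)\setminus\{\bar0\}$. Let $p$ be its inverse, extended by $p(\bar0)=\bar0$. Since $M(Z)$ is a commutative monoid with identity $\bar0$, it satisfies $T$.

Our model is $M=M(\mathbb Z)$. It consists of a copy of $\mathbb N$ at level $0$ and a copy of $\mathbb Z$ at each level $h\geq1$.

### The self-embedding

From now on, fix an elementary extension $Z$ of $\mathbb Z$ with an element $\nu>0$ that is divisible by every positive integer. It exists by compactness, since a factorial meets any finitely many of these requirements. Note that $\nu$ exceeds every integer.

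**Lemma.** *For every integer $h\ge1$ there is an $L$-embedding $F\colon M(Z)\to M(Z)$ with $F(0,\nu)=(h,-\nu)$.*

*Proof.* The group $Z$ is torsion-free, so it is a subgroup of the rational vector space $V=\mathbb Q\otimes Z$. The vectors $1$ and $\nu$ are linearly independent. Choose a linear map $\lambda\colon V\to\mathbb Q$ with $\lambda(1)=0$ and $\lambda(\nu)=1$, and consider the reflection

$$\rho(z)=z-2\lambda(z)\,\nu .$$

It is additive, fixes every integer, and sends $\nu$ to $-\nu$. It is injective because it is its own inverse. It maps $Z$ into $Z$ because $\mathbb Q\nu\subseteq Z$. Define

$$F(\ell,z)=\begin{cases}(\ell,z)&\text{if }(\ell,z)\text{ is standard},\\ (\ell+h,\ \rho(z))&\text{otherwise.}\end{cases}$$

Then $F(0,\nu)=(h,-\nu)$. The map $F$ is injective, since it fixes the standard elements and sends the others injectively to positive levels.

Next we check that $F(a+b)=F(a)+F(b)$. On second coordinates, $F$ always acts as the additive map $\rho$. For the levels, observe that

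> $a+b$ is standard if and only if both $a$ and $b$ are standard.

Indeed, if $a+b=(0,n)$, then $a$ and $b$ have level $0$ and second coordinates between $0$ and $n$. The converse is clear.

Thus, if $a$ and $b$ are both standard, all the levels involved are $0$. Otherwise $a+b$ is nonstandard, so $F$ raises its level by $h$. It also raises the maximum of the levels of $a$ and $b$ by $h$, since each nonstandard summand rises by $h$ and a standard summand stays at level $0$.

So $F$ preserves $+$, $\bar0$ and $\bar1$, and hence $s$. It also preserves $p$: this is clear at $\bar 0$, and every other element has the form $s(b)$, for which

$$p(F(s(b)))=p(s(F(b)))=F(b)=F(p(s(b))).\qquad\blacksquare$$

### Proof of Theorem B

Let $\varphi(x)$ be existential, with no other free variable, and suppose that

$$M\models\varphi(0)\wedge\forall x\,\bigl(\varphi(x)\to\varphi(s(x))\bigr).$$

Then $\varphi$ holds throughout level $0$ of $M$. We must show that it holds at each $(h,c)\in M$ with $h\ge1$.

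The structures $M$ and $M(Z)$ are defined in $\mathbb Z$ and $Z$ by the same formulas. Hence one formula $\Phi(\ell,z)$ of the language $\{0,1,+,<\}$ expresses, in both groups, that $(\ell,z)$ belongs to the associated structure and satisfies $\varphi$ there. Now

$$\begin{aligned}
\mathbb Z\models\forall z\ge0\ \Phi(0,z)
&\ \Longrightarrow\ Z\models\Phi(0,\nu) &&\text{by elementarity,}\\
&\ \Longrightarrow\ Z\models\Phi(h,-\nu) &&\text{by the lemma, as $\varphi$ is existential,}\\
&\ \Longrightarrow\ Z\models\exists z<c\ \Phi(h,z) &&\text{as $-\nu<c$,}\\
&\ \Longrightarrow\ \mathbb Z\models\exists z<c\ \Phi(h,z) &&\text{by elementarity.}
\end{aligned}$$

So $\varphi$ holds in $M$ at $(h,z)$ for some integer $z<c$. Applying the induction step $c-z$ times shows that it holds at $(h,c)$. Therefore $M\models T+\exists_1\text{-IND}^-$.

Finally, let $0<n<m$ and $e=(1,k)$. Then

$$n\cdot e+\overline{(m-n)k}=(1,nk)+(0,(m-n)k)=(1,mk)=m\cdot e,$$

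but $e\ne\bar k$. So $E_{k,n,m}$ fails at $e$. $\blacksquare$

### Proof of Theorem A

Every application of the rule is an application of modus ponens to an instance of the scheme. So part 1 follows from Theorem B.

For part 2, let $\mathcal C(\eta)$ be a clause set cycle. A finite clause set is equivalent to a universal sentence, so its negation is equivalent to $\varphi(\eta)$ for some existential $L$-formula $\varphi(x)$. The two cycle conditions say that $\varphi(0)$ and $\forall x\,(\varphi(x)\to\varphi(s(x)))$ are logically valid. Hence $M\models\forall x\,\varphi(x)$.

With $\eta$ interpreted as $(1,k)$, the structure $M$ therefore satisfies $\mathcal E_{k,n,m}(\eta)$ but not $\mathcal C(\eta)$. So $\mathcal C$ does not refute $\mathcal E_{k,n,m}$. $\blacksquare$

## 3. Complements

### 3.1 A second conjecture

The same embedding proves the other conjecture stated in [2, §3.3.2].

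**Theorem C.** $B+\exists_1\text{-IND}^-\nvdash x+(x+x)=(x+x)+x$.

*Proof.* In both $M$ and $M(Z)$, keep $0,s,p$ and replace addition by

$$a\oplus b=\begin{cases}s(a+b)&\text{if }a\neq\bar0,\ a+a=a\text{ and }a+b=b,\\ a+b&\text{otherwise.}\end{cases}$$

The first case never applies when $b=\bar0$, and it applies to $(a,s(b))$ exactly when it applies to $(a,b)$. So $a\oplus\bar0=a$ and $a\oplus s(b)=s(a\oplus b)$, and $B$ still holds.

The operation $\oplus$ has a quantifier-free definition in $L$, so the embeddings $F$ preserve it. The verification of $\exists_1\text{-IND}^-$ therefore applies word for word.

For $e=(1,0)$ we have $e\oplus e=(1,1)$, and so

$$e\oplus(e\oplus e)=(1,2)\neq(1,1)=(e\oplus e)\oplus e.\qquad\blacksquare$$

### 3.2 A version without compactness

Section 2 used $Z$ and $\lambda$ only to obtain the following claim. It can also be proved inside $M$, with a little more bookkeeping. This version combines the map $F$ with the subsequence argument behind Dickson's lemma and with the idea, from [2, §4.2], of following the line through two solutions.

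**Claim.** *Suppose that an existential formula $\varphi(x)=\exists\vec y\,\theta$ holds throughout level $0$ of $M$, and let $h\ge1$. Then $\varphi$ holds at $(h,z)$ for arbitrarily negative integers $z$.*

*Proof.* For each $i\ge2$, choose witnesses for $\varphi(\bar i)$. Form a list without repetitions, consisting of $a_0=\bar0$, $a_1=\bar1$, $a_2=\bar i$ and the remaining values $a_3,\dots,a_r$ of the subterms of $\theta$. The *table* of the list is the set of triples $(u,v,w)$ with $a_u+a_v=a_w$.

Suppose that distinct elements $c_0=\bar0,\ c_1=\bar1,\ c_2,\dots,c_r$ satisfy $c_u+c_v=c_w$ for all triples in the table. Then $\varphi(c_2)$ holds. Indeed, $s(a)=a+\bar1$, and $p(a)=b$ means that $a=b+\bar1$ or $a=b=\bar0$. So the injection $a_u\mapsto c_u$ respects the evaluation of every subterm of $\theta$, and thus the truth value of every equation in $\theta$.

The lists have bounded length. So infinitely many of them have the same length, the same table and the same positions of level $0$. Every infinite sequence in $\mathbb N$ has an infinite nondecreasing subsequence. Applying this once for each position of level $0$, we obtain two lists with the same table,

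$$a_u=(\ell_u,z_u)\qquad\text{and}\qquad a'_u=(\ell'_u,\,z_u+d_u),$$

such that $d_0=d_1=0$, $d_2>0$, and $d_u\ge0$ whenever $\ell_u=0$.

Call $u$ *fixed* if $\ell_u=d_u=0$. For $N\in\mathbb N$ put

$$c_u=\begin{cases}a_u&\text{if $u$ is fixed},\\ (\ell_u+h,\ z_u-Nd_u)&\text{otherwise.}\end{cases}$$

For a triple $(u,v,w)$ in the table we have

$$\ell_w=\max(\ell_u,\ell_v),\qquad z_w=z_u+z_v,\qquad d_w=d_u+d_v.$$

So $w$ is fixed exactly when both $u$ and $v$ are. It follows as in the lemma that $c_u+c_v=c_w$.

The $c_u$ are distinct for large $N$. Indeed, if $z_u\ne z_v$, the second coordinates of $c_u$ and $c_v$ agree for at most one $N$. If $\ell_u<\ell_v$, then $c_u$ has smaller level than $c_v$.

Hence $\varphi$ holds at $c_2=(h,\,z_2-Nd_2)$ for all large $N$. $\blacksquare$
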